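\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator*{\colim}{colim}

\title{Wedderburn's Principal Theorem and the Hochschild Dimension of Locally Separable Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosenberg and Zelinsky proved in 1956 that a locally separable algebra of countable dimension over a field has Hochschild dimension at most one. We prove the converse. Thus Wedderburn's principal theorem holds for all nilpotent extensions of a locally separable algebra exactly when that algebra has countable dimension. We also determine every pair that occurs as the linear dimension and the Hochschild dimension of a locally separable algebra, and we show that a locally separable division algebra of dimension $\aleph_n$ has Hochschild dimension $n+1$.
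\end{abstract}

Wedderburn's principal theorem was one of the first results of classical algebra to receive a cohomological explanation. It says that a surjection of $k$-algebras $E\to A$ with nilpotent kernel has a multiplicative section when $A$ is separable. Hochschild \cite{hochschild} showed that the square-zero extensions of $A$ by a bimodule $M$ are classified by $H^2(A,M)$. Consequently, all nilpotent extensions of $A$ split if and only if the \textit{Hochschild dimension} $\hdim A$, the projective dimension of $A$ as a bimodule, is at most one. These are the \textit{quasi-free} algebras of Cuntz and Quillen \cite{cq}.

Separable algebras are finite-dimensional. Their infinite-dimensional counterparts are the \textit{locally separable} algebras, in which every finite subset lies in a separable subalgebra. Examples include separable algebraic field extensions, algebras of locally constant functions on profinite sets, and direct limits of finite products of matrix algebras. Such an algebra is always flat as a bimodule, so its Hochschild dimension measures how far one particular flat module is from being projective. The basic result is the following.

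\begin{theorem*}[Rosenberg--Zelinsky \cite{rz}]
An algebra of Hochschild dimension $0$ is finite-dimensional and separable. A locally separable algebra of countably infinite dimension has Hochschild dimension $1$.
\end{theorem*}

This leaves open whether countability is the exact condition for Wedderburn's theorem.

\begin{question*}
Must a locally separable algebra of Hochschild dimension $1$ have countable dimension?
\end{question*}

The answer is known for several special classes. Zelinsky \cite{zelinsky} showed that uncountable families of orthogonal idempotents need not lift, so some hypothesis is required. Osofsky \cite{osofskyfield} proved that a separable algebraic field extension of degree $\aleph_n$ has Hochschild dimension $n+1$. For group algebras of locally finite groups, a positive answer follows from Dunwoody's description of the groups of cohomological dimension one \cite{dunwoody}; see also Holt \cite{holt}. These results depend on commutativity or on the presence of a group, and we know of no earlier answer in general. Our main result answers the question over every field.

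\begin{theorem*}[See Theorem~\ref{thm:main}]
A locally separable algebra has Hochschild dimension at most $1$ if and only if it has countable dimension.
\end{theorem*}

Osofsky's formula for fields extends to the noncommutative setting.

\begin{theorem*}[See Theorem~\ref{thm:division}]
A locally separable division algebra of dimension $\aleph_n$ has Hochschild dimension $n+1$.
\end{theorem*}

For arbitrary locally separable algebras the formula is true when $n\le 1$ and false for every $n\ge 2$. In fact, our main theorem and the classical upper bound are the only constraints.

\begin{theorem*}[See Theorem~\ref{thm:pairs}]
The Hochschild dimensions of the locally separable algebras of dimension $\aleph_n$, where $1\le n<\omega$, are exactly $2,3,\dots,n+1$. In each dimension $\kappa\ge\aleph_\omega$, they are exactly $2,3,\dots,\infty$.
\end{theorem*}

The proofs have two ingredients.
\begin{enumerate}
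\item[(i)] If $\hdim A\le 1$, then there is a countable-dimensional subalgebra $B$ such that any element of $A$ can be moved infinitesimally while $B$ stays fixed, subject to finitely many conditions. In a locally separable algebra, traces do not change under such a motion. Differentiating a trace twice forces the element to lie in $B$.
\item[(ii)] If $\hdim A\le n$, then the top homology of a suitable $n$-cube of bimodules $A\otimes_C A$ embeds in a free bimodule. We construct the cube using one of the cardinals $\aleph_n,\dots,\aleph_1$ for each direction, and obtain a contradiction by counting dimensions.
\end{enumerate}
The closing-off arguments in both parts go back to Kaplansky \cite{kaplansky}. The descent through the cardinals in (ii) is the mechanism of Kuratowski's free set theorem \cite{kuratowski}. Zelich \cite[Chapter 2]{zelich} uses this mechanism to show that $n$-fold cup products of extensions of flat modules are non-zero, and Aoki \cite{aoki} obtains related non-vanishing results for locally profinite sets. Our cube takes the place of the cup product.

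\subsubsection*{Notation and conventions}
We fix a field $k$, and unadorned tensor products are over $k$. Algebras are associative and unital, and subalgebras contain the unit. We write $[A:k]$ for the linear dimension of $A$, and `countable' includes finite. An algebra is \textit{locally finite} if its finitely generated subalgebras are finite-dimensional. We put $[n]=\{1,\dots,n\}$.

Bimodules are left modules over $A^e=A\otimes A^{\mathrm{op}}$. The free bimodule of rank one is $A\otimes A$, with $a(y\otimes z)b=ay\otimes zb$. An algebra $F$ is \textit{separable} if it is finite-dimensional and remains semisimple after every extension of $k$. In that case $F$ is projective over $F^e$, so every derivation from $F$ to an $F$-bimodule is inner.

Let $\Omega$ be the kernel of the multiplication $A\otimes A\to A$, and put $da=a\otimes 1-1\otimes a$. The bimodule $\Omega$ is generated by $dA$, and every derivation $A\to M$ equals $\varphi\circ d$ for a unique bimodule map $\varphi:\Omega\to M$. For a subalgebra $B$, we let $J_B\subset\Omega$ be the $A$-subbimodule generated by $dB$.

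\section{Algebras of Hochschild dimension one}

In this section we prove the following.

\begin{theorem}\label{thm:main}
Let $A$ be a locally separable $k$-algebra. Then $\hdim A\le 1$ if and only if $[A:k]\le\aleph_0$.
\end{theorem}

The known implication is the case $n=0$ of a general upper bound.

\begin{lemma}\label{lem:upper}
If $A$ is locally separable and $[A:k]\le\aleph_n$, then $\hdim A\le n+1$.
\end{lemma}

\begin{proof}
Fix a basis of $A$. For each finite subset $U$ of the basis choose, by induction on $|U|$, a separable subalgebra $F_U$ containing $U$ and all $F_{U'}$ with $U'\subsetneq U$. Then
\[A=\colim_U A\otimes_{F_U}A,\]
and each $A\otimes_{F_U}A\simeq A^e\otimes_{F_U^e}F_U$ is projective. Over any ring, a colimit of projective modules indexed by a directed set of cardinality at most $\aleph_n$ has projective dimension at most $n+1$ \cite{osofskyupper}.
\end{proof}

For the converse, we use the linear map
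\[\tau:A\otimes A\to A,\qquad \tau(y\otimes z)=zy,\]
which plays the role of a trace on the free bimodule.

\begin{lemma}\label{lem:trace}
If $A$ is locally separable, then $\tau\circ\delta=0$ for every derivation $\delta:A\to A\otimes A$.
\end{lemma}

\begin{proof}
Any $a\in A$ lies in a separable subalgebra, on which $\delta$ is inner. So $\delta(a)=am-ma$ for some $m\in A\otimes A$. Now observe that $\tau(ay\otimes z)=zay=\tau(y\otimes za)$.
\end{proof}

\begin{definition}\label{def:independent}
Let $F\subset B\subset A$ be subalgebras. An element $a\in A$ is \textit{independent of $B$ over $F$} if, for every derivation $\delta:A\to A\otimes A$ with $\delta(F)=0$, there is a derivation $\delta':A\to A\otimes A$ with
\[\delta'(B)=0,\qquad \delta'(a)=\delta(a).\]
\end{definition}

Suppose that $k$ is algebraically closed. A separable subalgebra $F$ is then a finite product of matrix algebras. We choose matrix units $e^s_{pq}$ for its $s$-th factor and put $f_s=e^s_{11}$. Thus $f_sFf_s=kf_s$, and $f_tFf_s=0$ for $s\neq t$. The next proposition says that a subalgebra $B$ which is large enough in each corner admits no independent elements outside itself.

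\begin{proposition}\label{prop:rigid}
Let $k$ be algebraically closed, let $A$ be locally separable, and let $F\subset B\subset A$ be subalgebras with $F$ separable. Assume that for all $s,t$,
\[f_tAf_s\neq f_tFf_s\ \Longrightarrow\ f_tBf_s\neq f_tFf_s.\tag{$*$}\]
If $a\in A$ is independent of $B$ over $F$, then $a\in B$.
\end{proposition}

\begin{proof}
We have
\[a=\sum_{s,t,p,q}e^s_{p1}\,(e^s_{1p}\,a\,e^t_{q1})\,e^t_{1q}.\]
So we may fix $s,t,p,q$ and prove that $u=e^s_{1p}\,a\,e^t_{q1}\in f_sAf_t$ belongs to $B$.

For each factor $r$ of $F$, put
\[x_r=\sum_l e^r_{l1}\otimes e^r_{1l},\qquad \delta_r(c)=cx_r-x_rc\quad (c\in A).\]
We have $e^r_{ij}x_r=e^r_{i1}\otimes e^r_{1j}=x_re^r_{ij}$, and the other factors of $F$ annihilate $x_r$ on both sides. Hence $\delta_r(F)=0$. By independence, there is a derivation $\delta'_r$ that kills $B$ and agrees with $\delta_r$ at $a$. Both derivations are $F$-bimodule maps, so they also agree at $u$. Therefore:
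\begin{align*}
\delta'_t(u)=u\otimes f_t,\qquad \delta'_s(u)&=-f_s\otimes u &&\text{if } s\neq t,\\
\delta'_s(u)&=u\otimes f_s-f_s\otimes u &&\text{if } s=t.
\end{align*}

First suppose that $s\neq t$. If $f_tAf_s=0$, then $uAu=0$, and so $u=0$ because $u$ lies in a semisimple subalgebra. Otherwise $(*)$ provides a non-zero $b\in f_tBf_s$. By Lemma~\ref{lem:trace},
\[0=\tau(\delta'_s(ub))=-\tau(f_s\otimes ub)=-ub.\]
Applying $\delta'_t$ to the relation $ub=0$ gives $u\otimes b=0$. Thus $u=0$ again.

Now suppose that $s=t$, and write $f=f_s$. If $fAf=kf$, then $u\in F$. Otherwise $(*)$ provides $b\in fBf\setminus kf$. We compute
\[\delta'_s(ub)=u\otimes b-f\otimes ub,\qquad \delta'_s(bu)=bu\otimes f-b\otimes u.\]
Lemma~\ref{lem:trace}, applied to the first expression, gives $bu=ub$. The two expressions are therefore equal, that is,
\[u\otimes b+b\otimes u=f\otimes ub+bu\otimes f.\]
Choose a linear form $\lambda:A\to k$ with $\lambda(f)=0$ and $\lambda(b)=1$. Applying $\mathrm{id}\otimes\lambda$ gives
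\[u=\lambda(ub)f-\lambda(u)b\in B.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:upper}, it remains to show that $\hdim A\le 1$ implies $[A:k]\le\aleph_0$. Extension of the ground field preserves local separability, linear dimension and projective bimodule resolutions. So we may assume that $k$ is algebraically closed.

Since $\hdim A\le 1$, the bimodule $\Omega$ is projective. Choose a free bimodule $L$ with basis $T$ and bimodule maps
\[\iota:\Omega\to L,\qquad \pi:L\to\Omega,\qquad \pi\iota=\mathrm{id}.\]
For $T'\subset T$, let $L(T')$ be the summand with basis $T'$.

Starting from $F_0=k$, we construct separable subalgebras $F_0\subset F_1\subset\cdots$, each with a choice of matrix units, and finite sets $T_0\subset T_1\subset\cdots\subset T$, such that:
\begin{enumerate}
\item[(a)] $\iota(dF_m)\subset L(T_m)$;
\item[(b)] $\pi(T_m)\subset J_{F_{m+1}}$;
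\item[(c)] condition $(*)$ holds for $F_m\subset F_{m+1}\subset A$.
\end{enumerate}
Given $F_m$, a finite set $T_m$ satisfying (a) exists because $F_m$ is finite-dimensional. Conditions (b) and (c) are then satisfied as soon as $F_{m+1}$ contains finitely many suitable elements of $A$, which local separability allows.

Put $B=\bigcup_mF_m$ and $T_\infty=\bigcup_mT_m$. Let $\mathrm{pr}:L\to L(T_\infty)$ be the coordinate projection, and set
\[\rho=\pi\circ\mathrm{pr}\circ\iota:\Omega\to\Omega.\]
By (a), $\rho$ is the identity on $J_B$. By (b), its image lies in $J_B=\bigcup_mJ_{F_m}$.

\begin{claim}
Every $a\in A$ is independent of $B$ over some $F_m$.
\end{claim}

\begin{proof}
Choose $m$ with $\rho(da)\in J_{F_m}$. Let $\delta=\varphi\circ d$ be a derivation that kills $F_m$, so that $\varphi(J_{F_m})=0$. The derivation $\delta'=\varphi\circ(\mathrm{id}-\rho)\circ d$ kills $B$, and
\[\delta'(a)=\delta(a)-\varphi(\rho(da))=\delta(a).\qedhere\]
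\end{proof}

By (c), condition $(*)$ holds for $F_m\subset B\subset A$ for every $m$. Proposition~\ref{prop:rigid} now shows that $A=B$, which has countable dimension.
\end{proof}

\begin{corollary}
Let $A$ be a locally separable algebra of uncountable dimension. There is a locally finite algebra $E$ with Jacobson radical $I$ such that $I^2=0$ and $E/I\simeq A$, but no subalgebra of $E$ is a complement to $I$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $H^2(A,I)\neq 0$ for some bimodule $I$. Let $E$ be the square-zero extension defined by a non-zero class. It does not split. Its radical is $I$, since $A$ is a directed union of semisimple algebras and so has zero radical.

A finite subset of $E$ maps into a separable subalgebra $F\subset A$, and $F$ lifts to a subalgebra $\widetilde F\subset E$. The subset then lies in $\widetilde F+\sum_j\widetilde Fx_j\widetilde F$ for finitely many $x_j\in I$. This is a finite-dimensional subalgebra.
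\end{proof}

\section{Cubes of subalgebras}

To obtain lower bounds beyond $2$, we need more control over the finite-dimensional subalgebras.

\begin{definition}
A \textit{free local system} in an algebra $A$ is a set $\mathscr S$ of finite-dimensional subalgebras, directed under inclusion and with union $A$, such that $F'$ is free as a left and as a right $F$-module whenever $F\subset F'$ are in $\mathscr S$.

A subalgebra $B\subset A$ is \textit{admissible} if each of its finite subsets lies in some $F\in\mathscr S$ with $F\subset B$.
\end{definition}

On either side, $A$ is a directed union of free $F$-modules for each $F\in\mathscr S$. An admissible subalgebra $B$ is a directed union of members of $\mathscr S$, so $A$ is flat over $B$ on both sides.

\begin{example}\label{ex:systems}
We will use two free local systems.
\begin{enumerate}
\item[(i)] Let $A$ be a locally finite division algebra. Every subalgebra of $A$ is a division algebra. So the finite-dimensional subalgebras form a free local system, and every subalgebra is admissible.
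\item[(ii)] For a set $I$, let $\Lambda_I=k[e_j:j\in I]/(e_j^2-e_j)$. The subalgebras $\Lambda_U$ with $U\subset I$ finite are separable and form a free local system. The admissible subalgebras are the $\Lambda_U$ with $U\subset I$ arbitrary.
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:cube}
Let $n\ge 1$, and let $A$ be an algebra with a free local system such that $[A:k]\ge\aleph_n$ and $\hdim A\le n$. Suppose that a finite subset $Z(N,N')\subset N$ is given for every pair of admissible subalgebras $N'\subset N$ with $\aleph_0\le[N':k]<[N:k]$.

Then there are admissible subalgebras $N_0\subset N_1\subset\dots\subset N_n=A$, with $[N_i:k]=\aleph_i$ for $i<n$, and subalgebras $C_i\supset N_0\cup Z(N_i,N_{i-1})$ for $i\in[n]$, such that the natural map
\[A\otimes_{N_0}A\longrightarrow\bigoplus_{i\in[n]}A\otimes_{C_i}A\]
is injective.
\end{theorem}

The following lemma is what makes the kernel vanish.

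\begin{lemma}\label{lem:nomaps}
Let $A$ have a free local system $\mathscr S$, let $B$ be an infinite-dimensional admissible subalgebra, and let $K\subset A\otimes_BA$ be a subbimodule. Then every bimodule map from $K$ to a free bimodule is zero. In particular, $\hdim A\ge 1$.
\end{lemma}

\begin{proof}
It suffices to treat a map $\varphi:K\to A\otimes A$. Suppose that $\varphi(x)\neq 0$. Choose $F\in\mathscr S$ such that $x$ lies in the image of $F\otimes F$ and $\varphi(x)\in F\otimes F$. Choose $G\in\mathscr S$ with $G\subset B$ and $[G:k]>[F:k]^2$. Finally choose $H\in\mathscr S$ containing $F$ and $G$.

The space $HxH$ lies in the image of $H\otimes_GH$, so
\[\dim_k HxH\le \frac{[H:k]^2}{[G:k]}.\]
Let $(u_i)$ be a basis of $H$ as a right $F$-module and $(v_j)$ a basis as a left $F$-module. Then $H\otimes H=\bigoplus_{i,j}u_i(F\otimes F)v_j$, and each summand is a copy of $F\otimes F$. The elements $u_i\varphi(x)v_j$ are thus linearly independent, and
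\[\dim_k\varphi(HxH)\ge\frac{[H:k]^2}{[F:k]^2}>\dim_kHxH.\]
This is impossible. For the last assertion, take $B=A$ and $K=A\otimes_AA=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Since $n\ge1$, the Eilenberg swindle gives a resolution
\[0\to P_n\to\dots\to P_0\to A\to 0\]
by free bimodules. Let $T$ be the disjoint union of bimodule bases of the $P_j$, and let $E$ be a $k$-basis of $A$. The augmented complex has a $k$-basis consisting of the elements $e$ and $ete'$, with $e,e'\in E$ and $t\in T$. Choose a $k$-linear contracting homotopy $h$ of this complex. For each finite $U\subset E$, choose $F_U\in\mathscr S$ containing $U$.

For $X\subset E\amalg T$, let $B(X)$ be the $k$-span of $X\cap E$. We call $X$ \textit{closed} if:
\begin{enumerate}
\item[(a)] $F_U\subset B(X)$ for every finite $U\subset X\cap E$;
\item[(b)] the $k$-span of the elements $e$ and $ete'$ with $e,e',t\in X$ is stable under the differential and under $h$.
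\end{enumerate}
These conditions require only that, whenever $X$ contains a given finite set, it contains another specified finite set. Hence intersections of closed sets are closed, and every infinite subset of $E\amalg T$ lies in a closed set of the same cardinality. Note also that $B(X\cap X')=B(X)\cap B(X')$.

Let $X$ be closed. By (a), $B(X)$ is an admissible subalgebra. By (b), the elements $ete'$ with $e,e',t\in X$ span a free $B(X)$-bimodule resolution of $B(X)$. Tensoring it with $A$ on both sides gives the subcomplex $P(X)\subset P$ with $A$-bimodule basis $X\cap T$. By flatness, $P(X)$ is a resolution of $A\otimes_{B(X)}A$. Inclusions of closed sets induce the natural maps between these tensor products.

\begin{claim}\label{claim:cube}
Let $X_1,\dots,X_n$ be closed, and put $B=\bigcap_jB(X_j)$ and $C_i=\bigcap_{j\neq i}B(X_j)$, where an empty intersection is $A$. If $B$ is infinite-dimensional, then
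\[K=\ker\Big(A\otimes_BA\to\bigoplus_{i\in[n]}A\otimes_{C_i}A\Big)=0.\]
\end{claim}

\begin{proof}
For $S\subset[n]$, put $X_S=\bigcap_{i\in S}X_i$, with $X_\emptyset=E\amalg T$. The quotient $Q=P/\sum_iP(X_i)$ is a complex of free bimodules in degrees $0,\dots,n$. With the usual alternating signs, we have a sequence of complexes
\[0\to P(X_{[n]})\to\bigoplus_{|S|=n-1}P(X_S)\to\dots\to\bigoplus_{|S|=0}P(X_S)\to Q\to 0.\]
Its exactness can be checked on one basis element $t\in T$ at a time. If $t$ lies in some $X_i$, its contribution is the augmented chain complex of the simplex $\{i:t\in X_i\}$, with coefficients in $A^e$. Otherwise its contribution is an isomorphism from a summand of $P$ to a summand of $Q$.

Each $P(X_S)$ has homology only in degree zero. So $Q$ is quasi-isomorphic to the complex whose term in degree $j$ is $\bigoplus_{|S|=j}A\otimes_{B(X_S)}A$. In particular, $K\simeq H_n(Q)$. Since $Q_{n+1}=0$, this is a subbimodule of the free bimodule $Q_n$. Lemma~\ref{lem:nomaps} gives $K=0$.
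\end{proof}

It remains to choose the closed sets. We do this for $i=n,n-1,\dots,1$ in turn, writing
\[N_i=B(X_{i+1})\cap\dots\cap B(X_n),\qquad Z_i=Z(N_i,N_{i-1}),\]
so that $N_n=A$. Suppose that $X_{i+1},\dots,X_n$ have been chosen and that $[N_i:k]\ge\aleph_i$. The finite sets $Z_{i+1},\dots,Z_n$ are then already defined, and $E\cap N_i$ is a basis of $N_i$. Let $X_i$ be a closed set of cardinality $\aleph_{i-1}$ that contains $\aleph_{i-1}$ elements of $E\cap N_i$ and satisfies
\[Z_{i+1}\cup\dots\cup Z_n\subset B(X_i).\]
Then $N_{i-1}=N_i\cap B(X_i)$ is admissible of dimension $\aleph_{i-1}$, and the construction continues.

For $j>i$ we have $Z_i\subset N_i\subset B(X_j)$, and for $j<i$ we have $Z_i\subset B(X_j)$ by the choice of $X_j$. Thus $C_i$ contains $Z_i$, as well as $B=N_0$. Since $[N_0:k]=\aleph_0$, Claim~\ref{claim:cube} finishes the proof.
\end{proof}

\section{The case of division algebras}

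For division algebras, the map in Theorem~\ref{thm:cube} can be studied by linear algebra. The lower bound does not require separability.

\begin{theorem}\label{thm:division}
Let $D$ be a locally finite division algebra over $k$, and let $n\ge0$.
\begin{enumerate}
\item[(i)] If $[D:k]\ge\aleph_n$, then $\hdim D\ge n+1$. In particular, $\hdim D=\infty$ if $[D:k]\ge\aleph_\omega$.
\item[(ii)] If $D$ is locally separable and $[D:k]=\aleph_n$, then $\hdim D=n+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) follows from (i) and Lemma~\ref{lem:upper}. We prove (i) using the free local system of Example~\ref{ex:systems} (i). The case $n=0$ is contained in Lemma~\ref{lem:nomaps}, so let $n\ge1$ and suppose that $\hdim D\le n$.

If $N'\subset N$ are subalgebras with $\aleph_0\le[N':k]<[N:k]$, then $N$ has infinite dimension as a right $N'$-vector space. Let $Z(N,N')$ consist of $n+1$ elements of $N$ that are right linearly independent over $N'$. Apply Theorem~\ref{thm:cube}, and write $B=N_0$ and $Z_i=Z(N_i,N_{i-1})$. Since $B\subset N_{i-1}$, the set $Z_i\subset C_i$ is right linearly independent over $B$.

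The subalgebra $F$ generated by $Z_1\cup\dots\cup Z_n$ is finite-dimensional. Let $r\ge1$ be the dimension of the right $B$-vector space $FB$, and let $r_i$ be the dimension of the right $C_i$-vector space $FC_i$. These numbers are finite.

\begin{claim}
For each $i\in[n]$, we have $r\ge(n+1)r_i$.
\end{claim}

\begin{proof}
Choose a $C_i$-basis $y_1,\dots,y_{r_i}$ of $FC_i$ inside $F$. The products $y_lz$ with $z\in Z_i$ lie in $F$. Suppose that $\sum_{l,z}y_lzb_{l,z}=0$ with $b_{l,z}\in B$. Each sum $\sum_zzb_{l,z}$ lies in $C_i$ and must therefore vanish. As $Z_i$ is independent over $B$, all the $b_{l,z}$ vanish. So these $(n+1)r_i$ products are right linearly independent over $B$.
\end{proof}

The injective map of Theorem~\ref{thm:cube} restricts to an injective map of right $D$-vector spaces
\[FB\otimes_BD\longrightarrow\bigoplus_{i\in[n]}FC_i\otimes_{C_i}D.\]
The source has dimension $r$, while the target has dimension $\sum_ir_i\le nr/(n+1)<r$. This is a contradiction.
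\end{proof}

\section{Constructing algebras of prescribed dimension}

We finish by showing that Theorem~\ref{thm:main} and Lemma~\ref{lem:upper} describe the whole relationship between the two dimensions. For $m=\infty$, we read $\aleph_{m-1}$ as $\aleph_\omega$.

\begin{theorem}\label{thm:pairs}
Let $\kappa$ be an uncountable cardinal and $m\in\mathbb N\cup\{\infty\}$. There is a locally separable $k$-algebra $A$ with $[A:k]=\kappa$ and $\hdim A=m$ if and only if $m\ge2$ and $\kappa\ge\aleph_{m-1}$.
\end{theorem}

Two commutative examples suffice. The first can also be deduced from the work of Pierce \cite{pierce} and Osofsky \cite{osofskycard} on independent idempotents.

\begin{lemma}\label{lem:examples}
Let $I$ be an infinite set.
\begin{enumerate}
\item[(i)] The algebra $\Lambda_I$ of Example~\ref{ex:systems} (ii) has Hochschild dimension $n+1$ if $|I|=\aleph_n$, and infinite Hochschild dimension if $|I|\ge\aleph_\omega$.
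\item[(ii)] The algebra $\Gamma_I$ of functions $I\to k$ that are constant outside a finite set is locally separable, has dimension $|I|$, and satisfies $\hdim\Gamma_I\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Put $A=\Lambda_I$. By Lemmas~\ref{lem:upper} and~\ref{lem:nomaps}, it suffices to rule out $\hdim A\le n$ when $n\ge1$ and $|I|\ge\aleph_n$. Apply Theorem~\ref{thm:cube}, taking $Z(\Lambda_U,\Lambda_{U'})=\{e_j\}$ for some $j\in U\setminus U'$. We obtain $N_0=\Lambda_{U_0}$ and indices $j_1,\dots,j_n\notin U_0$ with $e_{j_i}\in C_i$. The element
\[x=\prod_{i\in[n]}(e_{j_i}\otimes1-1\otimes e_{j_i})\]
of the commutative ring $A\otimes_{N_0}A$ maps to zero in every $A\otimes_{C_i}A$.

Let $\chi:A\to k$ send $e_{j_1},\dots,e_{j_n}$ to $1$ and the other generators to $0$, and let $\chi'$ send every generator to $0$. These characters agree on $N_0$, and $(\chi\otimes\chi')(x)=1$. So $x\neq0$, which contradicts injectivity.

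(ii): Put $A=\Gamma_I$, and let $\epsilon_j$ be the indicator function of $j\in I$. The unit and the $\epsilon_j$ form a basis, and finitely many $\epsilon_j$ generate a finite product of copies of $k$. This proves the first two assertions.

The ideal $\mathfrak a=\bigoplus_jk\epsilon_j$ is projective over $A$. It is also projective as a bimodule, because $k\epsilon_j\simeq A\epsilon_j\otimes\epsilon_jA$. Tens, over $k$, of two copies of the resolution $0\to\mathfrak a\to A\to k\to0$ gives a projective bimodule resolution
\[0\to\mathfrak a\otimes\mathfrak a\to(\mathfrak a\otimes A)\oplus(A\otimes\mathfrak a)\to A\otimes A\to A/\mathfrak a\to0.\]
Thus $A$ is an extension of bimodules of projective dimension at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The condition $m\ge2$ is necessary by Theorem~\ref{thm:main}. If $\kappa<\aleph_{m-1}$, then $\kappa=\aleph_n$ for a finite $n$ with $n+1<m$, and Lemma~\ref{lem:upper} gives $\hdim A<m$.

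Conversely, choose sets $I$ and $I'$ with $|I|=\aleph_{m-1}$ and $|I'|=\kappa$. The algebra $A=\Lambda_I\times\Gamma_{I'}$ is locally separable of dimension $\kappa$. The rings $\Lambda_I^e$ and $\Gamma_{I'}^e$ are direct factors of $A^e$, and they act on the corresponding summands of $A$. Lemma~\ref{lem:examples} therefore gives
\[\hdim A=\max(\hdim\Lambda_I,\hdim\Gamma_{I'})=m.\qedhere\]
\end{proof}

\end{document}
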